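\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Soliton Resolution for the Short-Pulse Equation\\ with Continuous Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove soliton resolution for the short-pulse equation
\[
u_{xt}=u+\tfrac16(u^3)_{xx},\qquad u(x,0)=u_0(x),
\]
with data that need not be differentiable at any point. We first show that the solution, regarded as a moving curve, is globally defined for $u_0\in L^1\cap C_0$ and is a locally Lipschitz function of $u_0$. Suppose next that $xu_0\in L^2$ and $|x|^{1/2}u_0\to0$, as is the case for every $u_0\in H^{1,1}$. Then the solution is a multi-soliton plus $o(1)$ in every cone of negative velocities that avoids a closed null set. No genericity is required of $u_0$. If also $xu_0\to0$ at $-\infty$, we find the radiation term of order $t^{-1/2}$ with a remainder $O(t^{-3/4})$. The exponent $3/4$ is optimal even for small smooth data, so the remainder $O(t^{-1})$ stated in earlier work does not hold in general.
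\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of solutions of the short-pulse (SP) equation
\begin{equation}\label{sp}
u_{xt}=u+\tfrac16(u^3)_{xx},\qquad u(x,0)=u_0(x),
\end{equation}
with real data in the class
\[
\mathcal X=\{u_0\in C(\R):\ xu_0\in L^2(\R),\ |x|^{1/2}u_0(x)\to0\text{ as }|x|\to\infty\}.
\]
This class contains $H^{1,1}=\{f\in L^2: xf,f'\in L^2\}$, because $f(x)^2\le2\|f\|_{L^2(|y|\ge|x|)}\|f'\|_2$. It also contains all compactly supported continuous functions, whose graphs may have infinite length.

Sch\"afer and Wayne \cite{SW} derived \eqref{sp} as a model of ultra-short optical pulses, and its Lax pair was found in \cite{SS}. The equation is locally well posed in $H^\sigma$ for $\sigma>3/2$ \cite{SSK}, and small $H^2$ solutions are global \cite{PS}. Large solutions may break \cite{LPS}. One can continue them as entropy solutions \cite{CR} or as parametrized curves \cite{BSZ}. We use the second continuation, which is the one given by inverse scattering. Along the characteristics $X_t=-\frac12u(X,t)^2$, with $U=u(X,t)$, equation \eqref{sp} becomes
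\begin{equation}\label{lag}
X_t=-\tfrac12U^2,\qquad U_{st}=UX_s,\qquad X(s,0)=s,\qquad U(s,0)=u_0(s).
\end{equation}
The solution at time $t$ is the curve $s\mapsto(X,U)$.

Long-time asymptotics for smooth decaying data were obtained by Xu \cite{Xu} and by Boutet de Monvel, Shepelsky and Zielinski \cite{BSZ}, using the Deift--Zhou method \cite{DZ}. Okamoto \cite{Ok} treated small regular data without integrability. The $\db$ version of steepest descent \cite{MM,DM} gave soliton resolution for the focusing NLS equation \cite{BJM}. Yang and Fan \cite{YF} applied it to \eqref{sp}, and their theorem is the closest to ours. It concerns $u_0\in H^{1,1}$ with finitely many simple eigenvalues, no spectral singularities, and a reflection coefficient in $H^{1,1}$. Later developments include \cite{LTY1,LTY2,LW}.

The Riemann--Hilbert (RH) problem used in this line of work is normalized at $z=\infty$. Its construction uses the arc-length variable $y=s-\int_s^\infty((1+u_0'^2)^{1/2}-1)\,dx$ and a potential containing $u_0''$. Neither is available for general data in $\mathcal X$. We obtain the following results.
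\begin{itemize}
\item The flow \eqref{lag} extends to all of $L^1\cap C_0$ and agrees with every bounded classical solution (Theorem \ref{wp}).
\item Soliton resolution holds for every $u_0\in\mathcal X$, on an open set of negative velocities of full measure. Infinitely many eigenvalues, multiple eigenvalues and spectral singularities are allowed. If $xu_0\to0$ at $-\infty$, the radiation term is determined up to $O(t^{-3/4})$ (Theorem \ref{main}).
\item The exponent $3/4$ cannot be increased (Theorem \ref{sharp}). This corrects the remainder $O(t^{-1})$ of \cite{YF}.
\end{itemize}
We make no claim on the rays whose stationary point is itself a spectral singularity. We take $t>0$; negative times follow from $(x,t)\mapsto(-x,-t)$.

We remove $u_0'$ from the spectral problem by a gauge transformation, which is the Doss--Sussmann device \cite{Doss,Sus} from stochastic differential equations. The resulting scattering data are uncontrolled as $z\to\infty$. We therefore work in a disc whose radius grows with $t$, and an a priori bound on the transfer matrix in time replaces the normalization at infinity. Avoiding zeros of the scattering coefficient by using other solutions of the Lax pair is an idea of Zhou \cite{Z1}; see also \cite{BM}. Near the stationary points we follow \cite{DM,BJM}.

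Section 2 sets up the direct problem and Section 3 constructs the solution. Section 4 introduces a scalar factor $\alpha$, and Section 5 derives a $\db$-equation in the growing disc. Sections 6 and 7 give the soliton model $S$ and the local model. In Section 8 we remove both models and split what is left into a holomorphic factor $N$ and a factor $Q$ close to the identity. Section 9 reads off the asymptotics from the resulting formula for the Jost function,
\[
\mu_+=\alpha\,N\,Q\,S\,e_1\qquad\text{near }z=0 .
\]

\section{The spectral analysis without derivatives}

We write $z=\xi+i\eta$, and $dA$ is area measure. The vectors $e_1,e_2$ are the standard basis, $\dagger$ is the conjugate transpose, and
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad \sigma_-=\sigma_+^T,\quad
\sigma_1=\sigma_++\sigma_-,\quad J=\sigma_--\sigma_+ .
\]
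A direct computation shows that \eqref{lag} implies the compatibility of
\begin{equation}\label{lax}
\psi_s=iz(X_s\sigma_3+U_s\sigma_1)\psi,\qquad
\psi_t=\Big(-\frac{i}{4z}\sigma_3+\frac U2J\Big)\psi .
\end{equation}
Both coefficient matrices lie in $su(2)$ for real $z$. They are invariant under the \emph{reflection} $A(z)\mapsto\overline{A(-\bar z)}$ and under
\[
A^\sharp(z)=J\,\overline{A(\bar z)}\,J^{-1}.
\]
If $\det A=1$, then $A^\sharp(z)^{-1}=A(\bar z)^\dagger$. A constant matrix is $\sharp$-invariant exactly when it has the form $(v,J\bar v)$.

At $t=0$, the substitution $\psi=e^{izu_0(x)\sigma_1}\check\psi$ turns the first equation of \eqref{lax} into
\begin{equation}\label{gauge}
\check\psi_x=(iz\sigma_3+V)\check\psi,
\end{equation}
where
\[
V=iz\sigma_3(e^{2izu_0\sigma_1}-I)=z\sin(2zu_0)J+iz(\cos(2zu_0)-1)\sigma_3 .
\]
No derivative of $u_0$ occurs, and $|V|\le2|z|^2|u_0|e^{2|zu_0|}$. For $u_0\in L^1\cap C_0$ we \emph{define} the solutions of the spatial equation to be the functions $e^{izu_0\sigma_1}\check\psi$. Let $F(x;z)$ be the matrix solution with $F(0;z)=I$. It is entire in $z$. The Jost solutions are $\psi_\pm=e^{\pm izx}e^{izu_0\sigma_1}w_\pm$, where
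\begin{align*}
w_+(x)&=e_1-\int_x^\infty\diag(1,e^{2iz(y-x)})V(y)w_+(y)\,dy,\\
w_-(x)&=e_2+\int_{-\infty}^x\diag(e^{2iz(x-y)},1)V(y)w_-(y)\,dy .
\end{align*}
They are holomorphic in $\C^+$, continuous and nonzero on $\overline{\C^+}$, and of unit length for real $z$. For $|z|\le1$, Gronwall's inequality gives
\begin{equation}\label{small}
w_+=e_1+O(z^2),\quad w_-=e_2+O(z^2),\quad w_\pm-\tilde w_\pm=O(|z|^2\|u_0-\tilde u_0\|_1),
\end{equation}
uniformly in $x$ and for data $u_0,\tilde u_0$ in bounded sets of $L^1\cap L^\infty$. Put
\[
p_\pm(z)=\psi_\pm(0;z),\qquad a=\det(p_+,p_-)=\det(w_+,w_-).
\]
These functions are reflection invariant. At real points where $a\ne0$ set
\[
r=p_+^\dagger p_-/a,\qquad \nu=-\tfrac1\pi\log|a|=\tfrac1{2\pi}\log(1+|r|^2).
\]
Since $a(0)=1$, the boundary uniqueness theorem for bounded holomorphic functions shows that the real zeros of $a$ form a closed null set. Hence
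\begin{equation}\label{calV}
\mathcal V=\big\{v<0:\ a\big(1/(2\sqrt{-v})\big)\ne0\big\}
\end{equation}
is open and has full measure in $(-\infty,0)$.

\begin{proposition}\label{reg}
Let $u_0\in\mathcal X$ and $R>0$. There is $g\in L^2(\R)$ such that
\begin{equation}\label{g}
|\partial_zp_\pm(z)|\le C+|z|^2g(\xi),\qquad z\in\C^+,\ |z|\le R .
\end{equation}
The functions $p_\pm$ are locally $\frac12$-H\"older on $\overline{\C^+}$ and belong to $H^1_{loc}(\R)$. As elements of $H^1(-R,R)$ they depend analytically on $u_0$ in the norm $\|u_0\|_\infty+\|xu_0\|_2$.
\end{proposition}

\begin{proof}
Expand $w_+(0)$ in its Neumann series and each $V$ in powers of $u_0$. Then $w_+(0)-e_1$ is a sum of terms $c\,z^m\mathcal J(z)$ with
\[
\mathcal J(z)=\int_{0=y_0<y_1<\dots<y_k}e^{2iz\omega(y)}\prod_{j=1}^ku_0(y_j)^{n_j}\,dy,\qquad n_j\ge1 .
\]
Here $m=\sum(n_j+1)\ge2$ and $|c|\le\prod2^{n_j}/n_j!$, and $\omega$ is one of the $2^k$ sums of gaps $y_j-y_{j-1}$. With $n=\sum(n_j-1)$ we have $|\mathcal J|\le\|u_0\|_\infty^n\|u_0\|_1^k/k!$.

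If $\omega\not\equiv0$, let $y_j-y_{j-1}$ be its last gap. Then $\partial\omega/\partial y_j=1$ and $0\le\omega\le y_j$. Apply Plancherel's theorem in $y_j$ and Minkowski's inequality in the other variables. This shows that $\mathcal J'$ lies in the Hardy space $\mathcal H^2(\C^+)$, with
\[
\|\mathcal J'\|_{\mathcal H^2}\le C\|u_0\|_\infty^n\|xu_0\|_2\|u_0\|_1^{k-1}/(k-1)! .
\]
Both bounds are summable against $m|c|R^m$. The vertical maximal function of an $\mathcal H^2$ function is in $L^2$, which gives \eqref{g}. Such a function is also $O(\eta^{-1/2})$ and is bounded in $L^2$ on horizontal lines, which gives the H\"older and $H^1$ properties. The expansion is a norm-convergent power series in $u_0$. The argument for $p_-$ is the same.
\end{proof}

\section{The construction of the global solution}

Let first $u_0\in C_c^\infty$, with support in $(-\infty,s_*)$. The Goursat problem
\[
\phi_{st}=\sin\phi+u_0'(s)\cos\phi,\qquad\phi(s,0)=\phi(s_*,t)=0,
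\]
has a globally Lipschitz nonlinearity. It therefore has a unique global smooth solution, which vanishes for $s\ge s_*$. Put $U=\phi_t$ and $X=s-\frac12\int_0^tU^2dt'$. Then $X_s=\cos\phi-u_0'\sin\phi$, and \eqref{lag} holds.

Whenever $U(s,\cdot)$ is real and continuous, let $G(s,t;z)$ solve the second equation of \eqref{lax} with $G(s,0;z)=I$. It is entire in $1/z$, has determinant one, and has both symmetries. Since $UJ$ is skew-Hermitian,
\begin{equation}\label{G}
\|G^{\pm1}\|\le e^{t|\Im(1/z)|/4},
\end{equation}
whatever the size of $U$. Define
\[
\theta=zs-\frac t{4z},\qquad\Phi=G(s,t;z)F(s;z),\qquad\mu_\pm=e^{\mp i\theta}\Phi p_\pm .
\]
By \eqref{G}, $e^{-it/(4z)}G$ is bounded in $\C^+$. In particular $\mu_-$ is bounded near $z=0$.

For $u_0\in C_c^\infty$, the vector $e^{izs}\mu_+$ solves the first equation of \eqref{lax} and equals $e^{izs}e_1$ for $s\ge s_*$. So $\mu_+$ is entire. We have $|\mu_+|=1$ on $\R$, and \eqref{G} bounds $\mu_+$ on the upper unit semicircle. The maximum principle gives
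\begin{equation}\label{mub}
|\mu_+(s,t;z)|\le Ce^{t/2},\qquad z\in\C^+,\ |z|\le1,
\end{equation}
where $C$ depends only on a bound for $\|u_0\|_{L^1\cap L^\infty}$.

\begin{lemma}\label{rec}
Let $U(s,\cdot)$ be continuous, let $X=s-\frac12\int_0^tU^2dt'$, and assume \eqref{mub} for all $t\ge0$. Then, as $z=i\eta\to0$ with $\eta>0$,
\begin{equation}\label{recf}
\mu_+=e_1+iz\big((X-s)e_1+Ue_2\big)+o(z).
\end{equation}
\end{lemma}

\begin{proof}
The components of $\mu_+$ satisfy $\partial_t\mu_1=-\frac U2\mu_2$ and $\partial_t\mu_2=\frac1{2\eta}\mu_2+\frac U2\mu_1$, with $\mu_1|_{t=0}=1+O(\eta^2)$. By \eqref{mub},
\[
\mu_2(t)=-\tfrac12\int_t^{t+1}e^{-(t'-t)/(2\eta)}U\mu_1\,dt'+O(e^{-1/(2\eta)}).
\]
Locally uniformly in $t$, we obtain in turn $\mu_2=O(\eta)$, $\mu_1=1+O(\eta)$, $\mu_2=-\eta U+o(\eta)$ and $\mu_1=1+\frac\eta2\int_0^tU^2dt'+o(\eta)$.
\end{proof}

\begin{theorem}\label{wp}
(a) The map $u_0\mapsto(X-s,U)$ extends uniquely from $C_c^\infty$ to $L^1\cap C_0$ in such a way that
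\begin{equation}\label{lip}
\sup_s\big(|X-\tilde X|+|U-\tilde U|\big)(s,t)\le Ce^{Ct}\|u_0-\tilde u_0\|_{L^1\cap L^\infty},\qquad t\ge0,
\end{equation}
with $C$ uniform on bounded sets of data. The functions $X,U$ are continuous, and \eqref{mub} and \eqref{recf} hold.

(b) Let $u\in C^1(\R\times[0,T])$ be bounded, with $\partial_x(u_t-\frac12u^2u_x)=u$ and $u(\cdot,0)=u_0\in L^1\cap C_0$. Then for $t\le T$ the curve $(X,U)(\cdot,t)$ is the graph of $u(\cdot,t)$.
\end{theorem}

\begin{proof}
(a) Take two data in $C_c^\infty$ at distance $\Delta$. By \eqref{small} there is $\rho\le1$, depending only on a bound for their norms, such that $|a|,|\tilde a|\ge\frac12$ for $|z|\le\rho$. In the upper half-disc put $M=(\mu_+,\mu_-/a)$ and $\Pi=M\tilde M^{-1}$. Extend $\Pi$ to the lower half-disc by $\Pi=\Pi^\sharp$. It is bounded, and by \eqref{small} we have in both halves
\[
\Pi=G\big[e^{iz(u_0(s)-\tilde u_0(s))\sigma_1}+O(\Delta|z|^2)\big]\tilde G^{-1}.
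\]
So its jump across $\R$ is $O(\Delta\xi^2)$, and $\Pi-G\tilde G^{-1}=O(\Delta e^{t/(2\rho)})$ on $|z|=\rho$. The matrix $G\tilde G^{-1}$ is holomorphic for $0<|z|\le\infty$. Cauchy's formula therefore reads
\[
\Pi(z)=\mathrm{const}+\frac1{2\pi i}\oint_{|w|=\rho}\frac{\Pi-G\tilde G^{-1}}{w-z}\,dw+\frac1{2\pi i}\int_{-\rho}^\rho\frac{\Pi_+-\Pi_-}{w-z}\,dw .
\]
Thus $\Pi=\Pi_0+z\Pi_1+o(z)$ on the imaginary axis, from both sides, with $|\Pi_1|\le Ce^{Ct}\Delta$. Insert \eqref{recf} into $\mu_+=\Pi\tilde\mu_+$. First $\Pi_0e_1=e_1$, and so $\Pi_0=I$ because $\Pi_0^\sharp=\Pi_0$. Then $\Pi_1e_1=i(X-\tilde X,U-\tilde U)^T$. This proves \eqref{lip} for smooth data, and the extension follows by density. The bound \eqref{mub} and the formula for $X$ pass to the limit, so Lemma \ref{rec} applies.

(b) Denote by hats the objects built from the characteristics of $u$. Then $\hat X_s>0$. For $z=i\eta$, $\eta>0$, the vector $\hat\psi=\hat G\psi_+(s)$ is real and solves both equations \eqref{lax}. By \eqref{G} it tends to zero as $s\to+\infty$. Moreover
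\[
\partial_s(\hat\psi_1^2-\hat\psi_2^2)=-2\eta\hat X_s|\hat\psi|^2\le0,
\]
so $|\hat\psi_2|\le|\hat\psi_1|$. The equation $\partial_t\hat\mu_1=-\frac12\hat U\hat\mu_2$ now shows that $\hat\mu_+$ stays bounded as $\eta\to0$.

We finish as in Bennewitz's proof of the Borg--Marchenko theorem \cite{Be}. The matrix $\hat GG^{-1}$ is entire of exponential type in $1/z$ and is unitary on the real axis. Near $z=0$ in $\C^+$ it equals $\hat MM^{-1}$, so by symmetry it is bounded on the whole imaginary axis. By the Phragm\'en--Lindel\"of principle in the four quadrants, it does not depend on $z$. The time equation then forces it to be diagonal and constant in $t$. Hence $\hat G=G$, $\hat U=U$ and $\hat X=X$.
\end{proof}

\section{Conjugation}

From now on $u_0\in\mathcal X$, $[v_1,v_2]\subset\mathcal V$, $v_1t\le s\le v_2t$, and $t$ is large. Constants depend only on $u_0,v_1,v_2$. The stationary points of $\theta$ are $\pm z_0$, where
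\[
z_0=\tfrac12\sqrt{t/|s|}\in\mathcal I:=\Big[\frac1{2\sqrt{-v_1}},\frac1{2\sqrt{-v_2}}\Big].
\]
We have
\begin{equation}\label{phase}
\Im\theta=\frac{t\eta}4\Big(\frac1{|z|^2}-\frac1{z_0^2}\Big),\qquad
2\theta=-\frac t{z_0}-\frac{\zeta^2}2,\qquad\zeta=\frac{\sqrt t\,(z-z_0)}{z_0\sqrt z}.
\end{equation}
Since $a\neq0$ on $\pm\mathcal I$, the set
\[
\mathcal Z=\{z_k\in\C^+:\ a(z_k)=0,\ |z_k|\in\mathcal I\}
\]
is finite. Choose $0<\rho_0<\rho_1<\min\mathcal I$ and $\max\mathcal I<\rho_2<\rho_3<\rho_4$ so that $a$ has no other zeros in $\overline{\C^+}\cap\{\rho_0\le|z|\le\rho_4\}$. Counting zeros with multiplicity, put
\[
B(z)=\prod_{z_k\in\mathcal Z}\frac{1-z/z_k}{1-z/\bar z_k},\qquad
\delta_{[c,c']}(z)=\exp\Big(i\int_{c\le|w|\le c'}\frac{\nu(w)\,dw}{w-z}\Big),
\]
where the integral is over real $w$.

The function $A=a/(B\delta_{[\rho_0,\rho_4]})$ has no zeros in the upper half of the annulus $\rho_0<|z|<\rho_4$, and $|A|=1$ on its real segments. It extends to the annulus by $A(z)\overline{A(\bar z)}=1$. The two factors in this identity have the same winding number, which is therefore zero. The Laurent series of $\log A$ gives a unique factorization $A=A_0A_\infty$ with $A_0(0)=1$. Here $A_0$ is holomorphic and zero-free for $|z|<\rho_4$, and $A_\infty$ is holomorphic and zero-free for $\rho_0<|z|\le\infty$. Define
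\begin{equation}\label{alpha}
\alpha=A_0\,\delta_{[z_0,\rho_4]},\qquad\beta=BA_\infty\,\delta_{[\rho_0,z_0]} .
\end{equation}

\begin{proposition}\label{ab}
Let $\nu_0=\nu(z_0)$. The following hold in $\overline{\C^+}$, uniformly in $z_0\in\mathcal I$.

(a) $\alpha\beta=a$ for $\rho_1\le|z|\le\rho_3$, $\alpha(0)=1$, and $\alpha,\beta$ are reflection invariant.

(b) $|\alpha|=1$ on $(-z_0,z_0)$ and $|\beta|=1$ on $\R\setminus[-z_0,z_0]$.

(c) $\alpha^{\pm1}$ are bounded for $|z|\le\rho_3$, and $(\beta/B)^{\pm1}$ are bounded for $|z|\ge\rho_1$.

(d) There is $\alpha_0$ with $|\alpha_0|=1$ such that, near $z_0$,
\[
\alpha(z)=\alpha_0(z_0-z)^{-i\nu_0}\big(1+O(|z-z_0|^{1/2})\big).
\]
\end{proposition}

\begin{proof}
By uniqueness, $A_0$ and $A_\infty$ inherit both symmetries of $A$. Since $\nu$ is even, (a) and (b) follow. Also $\big|\log|\delta_{[c,c']}|\big|\le\pi\sup_{[c,c']}\nu$, which gives (c). For (d), write $\nu=\nu_0+(\nu-\nu_0)$ on $[z_0,\rho_4]$. The constant produces the power. The other part, extended by zero, is $H^1$ near $z_0$, so its Cauchy integral is $\frac12$-H\"older there.
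\end{proof}

If $a$ has no real zeros, then $\beta$ is the familiar product of $\delta_{[0,z_0]}$ with the Blaschke factors of all zeros satisfying $|z_k|\le\max\mathcal I$. Formula \eqref{alpha} needs no information about the zeros outside the annulus.

\section{A $\db$-problem in a growing disc}

We construct a matrix $Y$ in the upper half of a disc $|z|\le L$ and extend it by $Y=Y^\sharp$. Its values on $\R$ will have the form $(v,J\bar v)$, so no jump arises.

\subsection{Bounded values of $z$}

Fix a small $d>0$ so that the closures of the discs $\mathbb D_\pm=\{|z\mp z_0|<2d\}$ lie in $\rho_1<|z|<\rho_2$ and avoid $\mathcal Z$ for all $z_0\in\mathcal I$. Choose reflection invariant cutoffs $\chi_1,\chi_2$, smooth on $\overline{\C^+}\setminus\{\pm z_0\}$ with values in $[0,1]$, as follows.
\begin{itemize}
\item In $\mathbb D_+$, $\chi_2$ is a fixed function of $\arg\zeta$, equal to $1$ on $[0,\pi/6]$ and to $0$ on $[\pi/3,\pi]$, and $\chi_1$ is the same function of $\pi-\arg\zeta$.
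\item $\chi_1=1$ near $(-z_0,z_0)$ and near $\{|z|\le\rho_1\}$. Likewise $\chi_2=1$ near $\R\setminus[-z_0,z_0]$ and near $\{|z|\ge\rho_2\}$.
\item Outside $\mathbb D_\pm$ the gradients are uniformly bounded, $\chi_1=0$ for $|z|\ge z_0-c$, and $\chi_2=0$ for $|z|\le z_0+c$. Both vanish on a fixed neighborhood of $\mathcal Z$.
\end{itemize}
For $\rho_1\le|z|\le\rho_3$ put
\[
R_1=\frac{p_+^\dagger p_-}{a|p_+|^2},\qquad R_2=\frac{p_-^\dagger p_+}{a|p_-|^2},
\]
\begin{equation}\label{Y1}
Y^{(1)}=\Big(\frac{\mu_+}\alpha,\frac{\mu_-}\beta\Big)\big(I-\chi_1\alpha^2R_1e^{2i\theta}\sigma_+\big)\big(I-\chi_2\beta^2R_2e^{-2i\theta}\sigma_-\big).
\end{equation}
The triangular factors perform a Gram--Schmidt step. With $q_\pm=\pm J\overline{p_\pm}/|p_\pm|^2$ we have $p_-/a-R_1p_+=q_+$ and $p_+/a-R_2p_-=q_-$. Hence
\begin{align}
Y^{(1)}&=\Phi\,(p_+,q_+)\,e^{-i\theta\sigma_3}\alpha^{-\sigma_3}&&\text{where }\chi_1=1,\label{in}\\
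Y^{(1)}&=\Phi\,(q_-,p_-)\,e^{-i\theta\sigma_3}\beta^{\sigma_3}&&\text{where }\chi_2=1.\label{ex}
\end{align}
Both expressions lie in $SU(2)$ for real $z$. Formula \eqref{in} involves no division by $a$, and we use it to define $Y^{(1)}$ for $|z|\le\rho_1$. For fixed $(s,t)$ it is bounded near $0$, by \eqref{G} and \eqref{mub}.

Away from $\mathcal Z$ we have $\db Y^{(1)}=Y^{(1)}W^{(1)}$, where in the annulus
\begin{equation}\label{W1}
W^{(1)}=-\db(\chi_1R_1)\alpha^2e^{2i\theta}\sigma_+-\db(\chi_2R_2)\beta^2e^{-2i\theta}\sigma_- .
\end{equation}
For $|z|\le\rho_1$ we have instead $W^{(1)}=\det(\db q_+,q_+)\alpha^2e^{2i\theta}\sigma_+$. Proposition \ref{reg} and \eqref{phase} give
\begin{equation}\label{W1b}
|W^{(1)}|\lesssim(1+|z|^2g(\xi))\,e^{-ct\eta/|z|^2},\qquad|z|\le\rho_3,\quad|z\pm z_0|\ge d .
\end{equation}

\subsection{Large values of $z$}

Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)z_0^{-2}>\rho_2^{-2}$ for all $z_0\in\mathcal I$. Put $s_1=\varepsilon s$ and
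\[
m_p=\|u_0\|_{L^p(-\infty,\,\varepsilon v_2t)},\qquad\epsilon_Z=\min\{Zt^{1/2}m_2,\ tm_\infty\}.
\]
Then $m_2=o(t^{-1})$ and $m_\infty=o(t^{-1/2})$. Let $L=L(t)\to\infty$ satisfy
\begin{equation}\label{L}
L\le t,\qquad Lm_\infty\to0,\qquad\epsilon_L\to0 .
\end{equation}
Let $e^{izx}\varphi(x)$ solve \eqref{gauge} on $[s,s_1]$ with $\varphi(s_1)=e_1$, and put $n(x)=\varphi_2(x)/\varphi_1(x)$. Let $\chi_3$ be a fixed smooth cutoff in the variable $t\eta/|z|^2$, equal to $0$ below $1$ and to $1$ above $2$. For $\rho_2\le|z|\le L$ define
\begin{equation}\label{Y2}
Y^{(2)}=G\,e^{izu_0(s)\sigma_1}\big(I+\chi_3n(s)\sigma_-\big)\Theta,\qquad\Theta=e^{it\sigma_3/(4z)}\beta^{\sigma_3}.
\end{equation}
This matrix lies in $SU(2)$ for real $z$, and $\db Y^{(2)}=Y^{(2)}W^{(2)}$ with
\[
W^{(2)}=\db\chi_3\;n(s)\,e^{it/(2z)}\beta^2\sigma_- .
\]
We measure $\db$-data by the two norms
\[
\|W\|_*=\int\frac{|W(z)|}{|z|^2}\,dA,\qquad\|W\|_{\circ}=\sup_{z'\in\C}\int\frac{|W(z)|}{|z-z'|}\,dA .
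\]

\begin{lemma}\label{far}
Where $t\eta\ge|z|^2$ and $\rho_2\le|z|\le L$, the function $n(s)$ is holomorphic in $z$ and is $O(\epsilon_L)$. Moreover
\[
\|W^{(2)}\|_*\lesssim t^{1/4}(m_2m_\infty)^{1/2},\qquad\|W^{(2)}\|_\circ\lesssim\epsilon_L .
\]
\end{lemma}

\begin{proof}
The Riccati equation for $n$ is equivalent to
\begin{equation}\label{ric}
n(x)=-\int_x^{s_1}e^{2iz(y-x)}\big[V_{21}+(V_{22}-V_{11})n-V_{12}n^2\big](y)\,dy .
\end{equation}
Let $Z=2^j\rho_2\le L$, $|\xi|\le2Z$ and $Z^2/t\le\eta\le2Z$. By \eqref{L}, $|V|\lesssim Z^2|u_0|$ on $[s,s_1]$. Thus
\begin{equation}\label{ker}
\int_x^{s_1}e^{-2\eta(y-x)}Z^2|u_0(y)|\,dy\lesssim Z^2\min\{m_2\eta^{-1/2},m_\infty\eta^{-1}\}\le\epsilon_Z .
\end{equation}
A continuity argument in $x$ gives $\varphi_1\ne0$ and $|n|\lesssim\epsilon_Z$. This proves the first claim.

Next fix $\eta$ and take the norm of \eqref{ric} in $L^2(|\xi|\le2Z)$. Expand $V_{21}=z\sin(2zu_0)$ in powers of $u_0$ and apply Plancherel's theorem to each term. The contribution of $V_{21}$ is at most
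\[
CZ^2\min\{m_2,m_\infty\eta^{-1/2}\}\le CZt^{-1/2}\epsilon_Z .
\]
By Minkowski's inequality and \eqref{ker}, the other terms contribute at most $C\epsilon_Z\sup_x\|n(x)\|_{L^2_\xi}$, which can be absorbed. So $\|n(s)\|_{L^2_\xi}\lesssim Zt^{-1/2}\epsilon_Z$.

Let $W_Z$ be the restriction of $W^{(2)}$ to $Z\le|z|<2Z$. On its support we have $Z^2/t\le\eta\le8Z^2/t$, $|\db\chi_3|\lesssim t/Z^2$ and $|e^{it/(2z)}|\le e$. Therefore
\[
\|W_Z\|_\infty\lesssim\epsilon_Zt/Z^2,\qquad\|W_Z\|_{L^2}\lesssim\epsilon_Z,\qquad\|W_Z\|_{L^1}\lesssim\epsilon_Z(Z^3/t)^{1/2}.
\]
It follows that
\[
\|W^{(2)}\|_*\lesssim\sum_Z\min\{Z^{1/2}m_2,\ Z^{-1/2}t^{1/2}m_\infty\}\lesssim t^{1/4}(m_2m_\infty)^{1/2}.
\]
Finally fix $z'$. A block with $|z'|\notin[Z/2,4Z]$ contributes $O(\epsilon_Z(Z/t)^{1/2})$ to the integral defining $\|\cdot\|_\circ$. These terms sum to $O(\epsilon_L)$, since $L\le t$. There are at most four other blocks. For each of them use the $L^\infty$ bound where $|z-z'|\le Z^2/t$ and the $L^2$ bound elsewhere. Both parts are $O(\epsilon_Z)$, because the support lies in a strip of height $8Z^2/t$.
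\end{proof}

\subsection{Joining the two pieces}

\begin{lemma}\label{join}
For $z\in\overline{\C^+}$ with $\rho_2\le|z|\le\rho_3$ we have $Y^{(1)}=Y^{(2)}(I+H)$, where
\[
H=O(e^{-ct\eta})\,\sigma_-+O\big(t^{-1}+t^{-1/2}e^{-ct\eta}\big).
\]
\end{lemma}

\begin{proof}
We have $\|u_0\|_{L^1(-\infty,s_1)}\lesssim t^{-1/2}$, and the diagonal of $V$ is $O(u_0^2)$. Write $w=w_-$. The Volterra equations give, on $[s,s_1]$,
\[
\varphi_2,\ w_1=O(t^{-1/2}),\qquad\varphi_1,\ w_2=1+O(t^{-1}).
\]
Let $h(x)=e^{-izx}e^{-izu_0(x)\sigma_1}F(x)q_-$. Its Volterra equation, started at $0$, shows that $h$ is bounded for $x\le0$. Also $\det(h,w)=1$. Decomposing $h$ at $x=s_1$ gives
\[
h(s)=c_1\varphi(s)+c_2e^{2iz(s_1-s)}w(s),\qquad c_1=\frac1{w_2(s_1)},\quad c_2=\frac{h_2(s_1)}{w_2(s_1)} .
\]
By \eqref{ex}, $Y^{(1)}=Ge^{izu_0(s)\sigma_1}(h(s),w(s))\Theta$. With all entries evaluated at $x=s$, we find
\[
I+H=\Theta^{-1}\begin{pmatrix}c_1\varphi_1&w_1\\(1-\chi_3)c_1\varphi_2&w_2-\chi_3nw_1\end{pmatrix}\big(I+c_2e^{2iz(s_1-s)}\sigma_-\big)\Theta .
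\]
Conjugation by $\Theta$ multiplies $\sigma_+$ by $O(e^{-ct\eta})$ and $\sigma_-$ by $\beta^2e^{it/(2z)}$. On the support of $1-\chi_3$ we have $t\eta\lesssim1$. The choice of $\varepsilon$ gives $|e^{2iz(s_1-s)+it/(2z)}|\le e^{-ct\eta}$. The claim follows.
\end{proof}

Let $\chi_4$ be a radial cutoff, equal to $1$ near $\{|z|\le\rho_2\}$ and to $0$ near $\{|z|\ge\rho_3\}$. Set
\[
Y=\chi_4Y^{(1)}+(1-\chi_4)Y^{(2)},\qquad W=Y^{-1}\db Y .
\]
In the overlap, $I+\chi_4H$ has a bounded inverse by Lemma \ref{join}, and
\[
(I+\chi_4H)W=\chi_4(I+H)W^{(1)}+(1-\chi_4)W^{(2)}+\db\chi_4\,H .
\]
Hence
\begin{equation}\label{Wt}
|W|\lesssim|W^{(1)}|+|W^{(2)}|+t^{-1}+e^{-ct\eta},\qquad\rho_2\le|z|\le\rho_3 .
\end{equation}
On $\R$ the matrix $Y$ is a convex combination of elements of $SU(2)$. So its extension $Y=Y^\sharp$ is continuous across $\R\setminus\{0,\pm z_0\}$. By \eqref{G}, \eqref{L} and \eqref{Y2},
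\begin{equation}\label{apr}
\|Y\|\le1\ \text{ on }\R,\qquad\|Y\|\lesssim e^{t/(2L)}\ \text{ on }|z|=L .
\end{equation}

\section{Outer model RH problem}

Near $z_k\in\mathcal Z$ put $\gamma_k=p_{-,j}/p_{+,j}$, where $j$ is an index with $p_{+,j}(z_k)\ne0$. Then $(p_--\gamma_kp_+)/a$ is holomorphic at $z_k$. Consequently so is $YT_k$, where
\[
T_k=I-\frac{\alpha^2\gamma_k}{a}e^{2i\theta}\sigma_+ .
\]

\noindent\textbf{RHP.} Find a matrix function $S(z)$ with these properties.

$\blacktriangleright$ Analyticity: $S$ is rational, finite at $\infty$, and has poles only in $\mathcal Z\cup\bar{\mathcal Z}$.

$\blacktriangleright$ Normalization: $S(0)=I$.

$\blacktriangleright$ Pole conditions: $ST_k$ is holomorphic at $z_k$, and $ST_k^\sharp$ is holomorphic at $\bar z_k$.

\begin{proposition}
This problem has a unique solution. It has determinant one and both symmetries. Outside any fixed neighborhood of $\mathcal Z\cup\bar{\mathcal Z}$ it is bounded uniformly in $(s,t)$.
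\end{proposition}

\begin{proof}
The pole conditions form a square linear system for the principal parts of the second column at the points $z_k$ and of the first column at the points $\bar z_k$. They also imply that $S(z)S(\bar z)^\dagger$ has no poles and is therefore constant. For a solution of the homogeneous system, $S(0)=0$, so this constant is zero and $S=0$ on $\R$. This proves existence and uniqueness. The symmetries follow from uniqueness, and $\det S=1$ by Liouville's theorem. The vectors $Se_1$ and $BSe_2$ are holomorphic and bounded in $\C^+$, with unit length on $\R$. So they have length at most one in $\C^+$.
\end{proof}

By the symmetries there are real functions $X_{sol},U_{sol}$ such that
\begin{equation}\label{sol}
S'(0)=i\big((X_{sol}-s)\sigma_3+U_{sol}\sigma_1\big).
\end{equation}
For simple zeros, the pole conditions are the usual residue conditions with norming constants $\alpha(z_k)^2\gamma_k(z_k)/a'(z_k)$. Then \eqref{sol} is the parametric multi-soliton formula of \cite{BSZ,YF}. Multiple zeros give the corresponding higher-order solitons.

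\section{A local model near the phase points}

Put
\begin{equation}\label{kappa}
\varrho=r(z_0)\alpha_0^2\Big(\frac t{z_0^3}\Big)^{i\nu_0}e^{-it/z_0},\quad
\kappa=\frac{\sqrt{2\pi}\,e^{\pi\nu_0/2-i\pi/4}}{\bar\varrho\,\Gamma(i\nu_0)},\quad
K=\begin{pmatrix}0&\kappa\\-\bar\kappa&0\end{pmatrix}.
\end{equation}
Then $1+|\varrho|^2=e^{2\pi\nu_0}$ and $|\kappa|^2=\nu_0$. If $\varrho=0$, we take $\kappa=0$ and, below, $\mathcal P=I$. By Propositions \ref{reg} and \ref{ab}, in the upper half of $\mathbb D_+$,
\begin{equation}\label{match}
\begin{aligned}
\alpha^2R_1e^{2i\theta}&=\big[\varrho(-\zeta)^{-2i\nu_0}+O(|z-z_0|^{1/2})\big]e^{-i\zeta^2/2},\\
\beta^2R_2e^{-2i\theta}&=\big[\bar\varrho\,\zeta^{2i\nu_0}+O(|z-z_0|^{1/2})\big]e^{i\zeta^2/2}.
\end{aligned}
\end{equation}

We use the classical parabolic cylinder model \cite{Its,DZ,BJM}. Let $\Psi$ be the matrix solution of
\[
\Psi'=\begin{pmatrix}-i\zeta/2&i\kappa\\i\bar\kappa&i\zeta/2\end{pmatrix}\Psi
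\]
with
\[
\Psi_{11}=e^{-\pi\nu_0/4}D_{-i\nu_0}(e^{-3\pi i/4}\zeta),\qquad
\Psi_{22}=e^{3\pi\nu_0/4}D_{i\nu_0}(e^{-\pi i/4}\zeta).
\]
We need two standard facts. First, $D_\lambda(w)=w^\lambda e^{-w^2/4}(1+O(w^{-2}))$ in closed subsectors of $|\arg w|<3\pi/4$, locally uniformly in $\lambda$. Second, the Wronskian of $D_\lambda(w)$ and $D_\lambda(-w)$ is $\sqrt{2\pi}/\Gamma(-\lambda)$. With $\kappa$ as in \eqref{kappa}, they give $\det\Psi=1$ and
\begin{equation}\label{pcj}
\Psi=\Psi^\sharp\begin{pmatrix}1&\varrho\\\bar\varrho&1+|\varrho|^2\end{pmatrix}.
\end{equation}
For $\Im\zeta>0$ define
\begin{multline*}
\mathcal P=\Psi e^{i\zeta^2\sigma_3/4}(-\zeta)^{i\nu_0\sigma_3}
\big(I-\chi_1\varrho(-\zeta)^{-2i\nu_0}e^{-i\zeta^2/2}\sigma_+\big)\\
\times\big(I-\chi_2\bar\varrho\,\zeta^{2i\nu_0}e^{i\zeta^2/2}\sigma_-\big),
\end{multline*}
and extend it by $\mathcal P=\mathcal P^\sharp$. By \eqref{pcj}, $\mathcal P$ is continuous across $\R\setminus\{0\}$. Where $\chi_j=1$, the triangular factor replaces one column of $\Psi$ by a multiple of the same column of $\Psi^\sharp$. The expansion of $D_\lambda$ therefore applies in every direction. It shows that $\mathcal P^{\pm1}$ are bounded and
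\begin{equation}\label{pca}
\mathcal P=I+K/\zeta+O(\zeta^{-2}),\qquad\zeta\to\infty,
\end{equation}
uniformly for bounded $\varrho$.

In $\mathbb D_+$ we have $|\db\chi_j|\lesssim|z-z_0|^{-1}$ and $|\db R_j|\lesssim1+g(\xi)$. So \eqref{W1} and \eqref{match} give
\begin{equation}\label{loc}
|W-\mathcal P^{-1}\db\mathcal P|\lesssim\big(g(\xi)+|z-z_0|^{-1/2}\big)e^{-ct|\eta||z-z_0|},\qquad z\in\mathbb D_+ .
\end{equation}
Let $\chi_0\in C_c^\infty(\mathbb D_+)$ be a fixed function of $|z-z_0|$, equal to $1$ for $|z-z_0|\le d$. Put $\tilde{\mathcal P}=I+\chi_0(\mathcal P-I)$ in $\mathbb D_+$. Define $\tilde{\mathcal P}$ by reflection in $\mathbb D_-$, and let $\tilde{\mathcal P}=I$ elsewhere. By \eqref{pca}, $\tilde{\mathcal P}^{\pm1}$ are uniformly bounded.

\section{Analysis of the pure $\db$-problem}

Set $P=Y(S\tilde{\mathcal P})^{-1}$ for $|z|\le L$. The poles cancel, so $P$ is holomorphic near $\mathcal Z\cup\bar{\mathcal Z}$. It is continuous except possibly at $0$ and $\pm z_0$, and it is bounded near these points. Hence, as distributions in the disc,
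\[
\db P=PE,\qquad E=S\tilde{\mathcal P}\,\big(W-\tilde{\mathcal P}^{-1}\db\tilde{\mathcal P}\big)\,(S\tilde{\mathcal P})^{-1},
\]
with $E=0$ near the poles. Reflection invariance gives $E(z)=-\overline{E(-\bar z)}$. Let $E_0=-\db\chi_0\,SKS^{-1}/\zeta$ in $\mathbb D_+$. Extend it to $\mathbb D_-$ by the same rule, and by zero elsewhere.

\begin{lemma}\label{E}
We have $\|E\|_*\lesssim t^{-1/2}$ and
\[
\|E-E_0\|_*\lesssim t^{-3/4}+t^{1/4}(m_2m_\infty)^{1/2},\qquad\|E\|_\circ\lesssim t^{-1/4}\log t+\epsilon_L .
\]
\end{lemma}

\begin{proof}
The terms $W^{(2)}$ are covered by Lemma \ref{far}. For $d\le|z\mp z_0|\le2d$, formula \eqref{pca} gives $|E-E_0|\lesssim|W|+t^{-1}$. The bound \eqref{W1b} and the remaining terms of \eqref{Wt} contribute $O(t^{-1})$ to $\|\cdot\|_*$. Indeed, the substitution $\lambda=-1/z$ gives
\[
\int_{|z|\le\rho_3}e^{-ct|\eta|/|z|^2}\frac{dA}{|z|^2}=\int_{|\lambda|\ge1/\rho_3}e^{-ct|\Im\lambda|}\frac{dA}{|\lambda|^2}\lesssim t^{-1},
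\]
and the term with $g$ is integrated first in $\eta$. For $|z-z_0|\le d$, integrating \eqref{loc} in $\eta$ gives the bound
\[
\int_{-d}^d\big(g(z_0+w)+|w|^{-1/2}\big)\min\Big\{t^{-1/2},\frac1{t|w|}\Big\}\,dw\lesssim t^{-3/4}.
\]
This proves the estimate for $E-E_0$. Since $|E_0|\lesssim t^{-1/2}$ and $m_2m_\infty\lesssim t^{-3/2}$, we also get $\|E\|_*\lesssim t^{-1/2}$.

Apart from $W^{(2)}$, all our bounds for $E$ are supported in $|z|\le\rho_3$ and are at most a constant times
\[
\big(1+g(\xi)+|z^2-z_0^2|^{-1/2}\big)e^{-ct\eta^2}+t^{-1/2}.
\]
By the Cauchy--Schwarz inequality in $\xi$, their contribution to $\|E\|_\circ$ is at most
\[
C\sup_{\eta'}\int\frac{(1+|\log|\eta||)^{1/2}e^{-ct\eta^2}}{|\eta-\eta'|^{1/2}}\,d\eta+Ct^{-1/2}\lesssim t^{-1/4}\log t .\qedhere
\]
\end{proof}

Since $\|E\|_\circ\to0$, the equation
\begin{equation}\label{Q}
Q(z)=I+\frac1\pi\int_{|w|<L}Q(w)E(w)\Big(\frac1{z-w}+\frac1w\Big)dA(w)
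\end{equation}
is solved by a Neumann series. The solution is continuous, and
\[
Q(0)=I,\qquad\db Q=QE,\qquad\|Q-I\|_\infty\lesssim\|E\|_\circ .
\]

\begin{proposition}\label{Qp}
Along the imaginary axis $Q(z)=I+zQ_1+o(z)$, where
\[
Q_1=-\frac1\pi\int\frac{QE}{w^2}\,dA=-\frac{2i}{\sqrt{z_0t}}\Im\big[S(z_0)KS(z_0)^{-1}\big]+O\big(t^{-3/4}+t^{1/4}(m_2m_\infty)^{1/2}\big).
\]
The imaginary part is taken entrywise.
\end{proposition}

\begin{proof}
The kernel in \eqref{Q} equals $z/(w(z-w))$. Divide by $z$ and use dominated convergence on the set $|w-z|\ge|w|/2$. On the complementary set $|w|\asymp|z|$ and $|\Im w|\gtrsim|z|$, so its contribution tends to zero by \eqref{W1b}. This gives the integral formula.

By \eqref{Q} and Fubini's theorem, $\int_{\mathbb D_\pm}|Q-I|\,dA\lesssim\|E\|_*$. Hence $\|(Q-I)E_0\|_*\lesssim t^{-1}$. By Lemma \ref{E}, we may therefore replace $QE$ by $E_0$ within the stated error. The Cauchy--Pompeiu formula gives
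\[
-\frac1\pi\int_{\mathbb D_+}\frac{E_0}{w^2}\,dA=-\operatorname*{Res}_{w=z_0}\frac{SKS^{-1}}{\zeta w^2}=-\frac{S(z_0)KS(z_0)^{-1}}{\sqrt{z_0t}} .
\]
The disc $\mathbb D_-$ contributes the negative of the complex conjugate.
\end{proof}

The next proposition takes the place of the normalization at infinity.

\begin{proposition}\label{N}
The matrix $N=PQ^{-1}$ is holomorphic for $|z|<L$. It satisfies $N(0)=I$ and $\|N'(0)\|\lesssim t/L^2$.
\end{proposition}

\begin{proof}
Since $E\in L^2$, both $P$ and $Q$ lie in $W^{1,2}_{loc}\cap L^\infty$. The product rule gives $\db N=0$. In particular $P=NQ$ is continuous at $0$. We have $P(0)e_1=e_1$ by \eqref{recf}, and $P^\sharp=P$. So $N(0)=P(0)=I$.

By \eqref{apr}, $\|N\|\le C$ on $[-L,L]$ and $\|N\|\le Ce^{t/(2L)}$ on $|z|=L$. In either half-disc, the harmonic measure of the semicircle seen from a point with $|z|\le L/2$ is $O(|z|/L)$. Since $\log\|N\|$ is subharmonic,
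\[
\|N(z)\|\le C\exp(Ct|z|/L^2),\qquad|z|\le L/2 .
\]
Now apply Cauchy's estimate on the circle $|z|=L^2/(2t)$.
\end{proof}

\section{Soliton resolution for the SP equation}

Undoing the transformations near $z=0$ in $\C^+$ gives $\mu_+=\alpha NQSe_1$. Comparison with \eqref{recf} yields the exact relation
\begin{equation}\label{final}
i\begin{pmatrix}X-s\\U\end{pmatrix}=\big(\alpha'(0)I+S'(0)+Q_1+N'(0)\big)e_1 .
\end{equation}
The number $-i\alpha'(0)$ is real, by Proposition \ref{ab}(b).

\begin{theorem}\label{main}
Let $u_0\in\mathcal X$, and let $(X,U)$ be the solution given by Theorem \ref{wp}. Let $[v_1,v_2]$ be any compact interval in the open set $\mathcal V$ of full measure defined in \eqref{calV}. Let $(X_{sol},U_{sol})$ be the multi-soliton \eqref{sol} formed from the zeros $z_k$ of $a$ with $-1/(4|z_k|^2)\in[v_1,v_2]$. The following hold as $t\to+\infty$, uniformly for $v_1t\le s\le v_2t$.

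(a) We have
\[
X=X_{sol}-i\alpha'(0)+o(1),\qquad U=U_{sol}+o(1).
\]

(b) If in addition $xu_0(x)\to0$ as $x\to-\infty$, then
\begin{align*}
X&=X_{sol}-i\alpha'(0)+t^{-1/2}f_1+O(t^{-3/4}),\\
U&=U_{sol}+t^{-1/2}f_2+O(t^{-3/4}),
\end{align*}
where $\alpha$ and $K$ are given by \eqref{alpha} and \eqref{kappa}, and
\[
(f_1,f_2)^T=-2z_0^{-1/2}\Im\big[S(z_0)KS(z_0)^{-1}e_1\big].
\]
\end{theorem}

\begin{proof}
For (a), put $\omega_t=t^{1/2}m_\infty+tm_2+t^{-1}$ and $L=(t/\omega_t)^{1/2}$. Then $\omega_t\to0$ and $L\le t$, and both $Lm_\infty$ and $\epsilon_L$ are at most $\omega_t^{1/2}$. So \eqref{L} holds. Propositions \ref{Qp} and \ref{N} give $Q_1=O(t^{-1/2})$ and $N'(0)=O(\omega_t)$. Insert these in \eqref{final}.

In (b) we have $tm_\infty\to0$, so \eqref{L} holds with $L=t$. Then $N'(0)=O(t^{-1})$ and $t^{1/4}(m_2m_\infty)^{1/2}=O(t^{-3/4})$. The result follows from \eqref{final} and Proposition \ref{Qp}.
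\end{proof}

Part (a) applies to every $u_0\in H^{1,1}$. Part (b) applies whenever $\langle x\rangle u_0\in H^1$, and to every compactly supported continuous $u_0$. Cones $s=s_0+vt$ with bounded $s_0$ are covered by enlarging $[v_1,v_2]$ slightly, which does not change $\mathcal Z$. If $\mathcal Z=\emptyset$, part (b) reads
\[
U=2\sqrt{\frac{\nu_0}{z_0t}}\,\sin\Big(\frac t{z_0}-\nu_0\log\frac t{z_0^3}+\frac\pi4+\arg\frac{\Gamma(i\nu_0)}{r(z_0)\alpha_0^2}\Big)+O(t^{-3/4}).
\]

We close by showing that smoothness does not improve the exponent.

\begin{theorem}\label{sharp}
For each integer $k\ge1$ there are data $u_0$, supported in $[0,\infty)$ and with $\|\langle x\rangle u_0\|_{H^k}$ arbitrarily small, such that $U_{sol}=f_2=0$ on the ray $s=-t/4$, while
\[
\limsup_{t\to\infty}\ t^{3/4}(\log t)\,|U(-t/4,t)|=\infty .
\]
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the Banach space of real $u_0$ that vanish on $(-\infty,0]$ and satisfy $\langle x\rangle u_0\in H^k$. Here $z_0=1$, $m_2=m_\infty=0$ and $p_-=e_2$. For small data, $|a-1|\le\frac12$ when $|z|\le3$. So $S=I$, and the radii and cutoffs can be fixed once and for all, with $d<\frac14$. Write $b=p_{+,2}$.

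Let $\mathcal H_0=\{f\in H^1(\frac12,2):f(1)=0\}$ and
\[
\ell_t(f)=t^{3/4}\int\chi_0(\xi)f(\xi)\,e^{it(\xi-1)^2/(2\xi)}\,\frac{d\xi}{\xi^2}.
\]
Functions in $\mathcal H_0$ satisfy $|f(\xi)|\le\|f\|\,|\xi-1|^{1/2}$. Estimate the integral directly for $|\xi-1|\le t^{-1/2}$ and integrate by parts elsewhere. For $f,\tilde f\in\mathcal H_0$ this gives
\begin{equation}\label{ell}
|\ell_t(f)|\lesssim\|f\|,\qquad|\ell_t(f\tilde f)|\lesssim t^{-1/4}(\log t)\,\|f\|\,\|\tilde f\| .
\end{equation}

\emph{Step 1: the remainder when $b(1)=0$.} In this case $\varrho=0$, $E=W$ and $E_0=0$. Take $L=t$. Lemma \ref{E} and \eqref{final} give
\[
iU=-\frac1\pi\int W_{21}\,z^{-2}\,dA+O(t^{-1}\log t).
\]
Inserting $\chi_0$ and its reflection changes the integral by $O(t^{-1})$. Apply Stokes' theorem to \eqref{W1} in $\C^+$, and to $W_{21}(z)=-\overline{W_{12}(\bar z)}$ in $\C^-$. The terms containing $\db\chi_0$ are $O(t^{-1})$. On $\R$ we have $R_1=\bar b/a$ and $R_2=b/a$. We obtain
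\[
U=-\frac{t^{-3/4}}\pi\Re\big(e^{it}\ell_t(bh)\big)+O(t^{-1}\log t),\qquad
h=\begin{cases}\bar\alpha^2/\bar a,&\xi<1,\\ \beta^2/a,&\xi>1.\end{cases}
\]
Since $\nu(1)=0$, the boundary values of $\alpha$ and $\beta$ are $H^1$ on the support of $\chi_0$. Both expressions for $h$ equal $a(1)/\alpha(1)^2$ at $\xi=1$. So $h$ is $H^1$ there and $|h(1)|=1$. By \eqref{ell},
\[
U=-\frac{t^{-3/4}}\pi\Re\big(h(1)e^{it}\ell_t(b)\big)+O(t^{-1}\log t).
\]
Estimate \eqref{ell} also gives $\ell_{t+\pi/2}(b)=\ell_t(b)+O(t^{-1/4}\log t)$. Comparing the times $t$ and $t+\pi/2$, we see that it suffices to find small data with
\begin{equation}\label{goal}
b(1)=0,\qquad\limsup_{t\to\infty}|\ell_t(b)|\log t=\infty .
\end{equation}

\emph{Step 2: the choice of data.} By Proposition \ref{reg}, $u_0\mapsto b$ is analytic from $\mathcal B$ to $H^1(\frac12,2)$. Its derivative at $0$ is $v\mapsto-2\xi^2\hat v$, where $\hat v(\xi)=\int e^{2i\xi x}v(x)\,dx$. The map $v\mapsto\hat v(1)$ is onto $\C$. By the implicit function theorem, the set $\{b(1)=0\}$ is, near $0$, a $C^1$ graph over its tangent space $\mathcal B_0=\{v:\hat v(1)=0\}$. Restricting $b$ to this graph gives a $C^1$ map $\mathcal G$ from a ball in $\mathcal B_0$ to $\mathcal H_0$, with $\mathcal G'(0)v=-2\xi^2\hat v$.

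Choose a real $\phi_0\in C_c^\infty(0,\infty)$ with $\int\phi_0=0$ and $\int\phi_0e^{-2ix^2}dx\ne0$. The functions
\[
v_t(x)=t^{-3/4}\phi_0(x/\sqrt t)\cos2x
\]
are bounded in $\mathcal B$, and $\hat v_t(1)$ decays faster than any power of $t$. After a correction of that size, $v_t\in\mathcal B_0$. The substitution $w=\sqrt t(\xi-1)$ gives
\[
\ell_t(\mathcal G'(0)v_t)\to-\int\hat\phi_0(w)e^{iw^2/2}dw=-\sqrt{2\pi}\,e^{i\pi/4}\int\phi_0e^{-2ix^2}dx\ne0 .
\]
The functionals $\ell_t$ are uniformly bounded and $\mathcal G'$ is continuous. So on every sufficiently small ball there is $c>0$ with
\[
|\ell_t(\mathcal G(v+\tau v_t))-\ell_t(\mathcal G(v))|\ge c|\tau|
\]
for all large $t$, whenever both points lie in the ball. Hence each closed set
\[
\{v:\ |\ell_t(\mathcal G(v))|\le j/\log t\ \text{ for all }t\ge2\},\qquad j=1,2,\dots,
\]
has empty interior. By Baire's theorem some $v$ in the ball lies in none of them. The corresponding datum satisfies \eqref{goal}.
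\end{proof}

For $k\ge3$, the Zakharov--Shabat potential that \cite{YF} associates with these data is small in $H^{1,1}$. So there are no eigenvalues or spectral singularities, and the reflection coefficient lies in $H^{1,1}$ \cite{Z2}. For $s\le0$ the variable $y$ differs from $s$ by a constant. This moves the stationary point by $O(t^{-1})$, so the radiation term of \cite{YF} is $O(t^{-1})$ on our ray. Theorem \ref{sharp} therefore excludes the remainder $O(t^{-1})$ stated there. The estimate of $I_3$ in Section 10 of \cite{YF} uses the $L^{4/3}(z_0,\infty)$ norm of $((u-z_0)^2+v^2)^{-1/4}$ in the variable $u$, and that norm is infinite.

\begin{thebibliography}{99}
\bibitem{SW} T. Sch\"afer, C. E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, Physica D 196 (2004), 90--105.
\bibitem{SS} A. Sakovich, S. Sakovich, The short pulse equation is integrable, J. Phys. Soc. Japan 74 (2005), 239--241.
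\bibitem{SSK} A. Stefanov, Y. Shen, P. G. Kevrekidis, Well-posedness and small data scattering for the generalized Ostrovsky equation, J. Differential Equations 249 (2010), 2600--2617.
\bibitem{PS} D. Pelinovsky, A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, Comm. Partial Differential Equations 35 (2010), 613--629.
\bibitem{LPS} Y. Liu, D. Pelinovsky, A. Sakovich, Wave breaking in the short-pulse equation, arXiv:0905.4668.
\bibitem{CR} G. M. Coclite, L. di Ruvo, Well-posedness results for the short pulse equation, Z. Angew. Math. Phys. 66 (2015), 1529--1557.
\bibitem{BSZ} A. Boutet de Monvel, D. Shepelsky, L. Zielinski, The short pulse equation by a Riemann--Hilbert approach, arXiv:1608.02249.
\bibitem{Xu} J. Xu, Long-time asymptotics for the short pulse equation, arXiv:1608.03057.
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.
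\bibitem{Ok} M. Okamoto, Large time asymptotics of solutions to the short-pulse equation, arXiv:1612.07869.
\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, The $\db$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006), 48673.
\bibitem{DM} M. Dieng, K. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.
\bibitem{BJM} M. Borghese, R. Jenkins, K. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e C 35 (2018), 887--920.
\bibitem{YF} Y. Yang, E. Fan, Soliton resolution for the short-pulse equation, arXiv:2005.12208.
\bibitem{LTY1} Z.-Q. Li, S.-F. Tian, J.-J. Yang, Soliton resolution for the complex short pulse equation with weighted Sobolev initial data, arXiv:2101.12697.
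\bibitem{LTY2} Z.-Q. Li, S.-F. Tian, J.-J. Yang, On the asymptotic stability of $N$-soliton solution for the short pulse equation with weighted Sobolev initial data, J. Differential Equations (2023).
\bibitem{LW} N. Liu, R. Wang, Soliton resolution for the coupled complex short pulse equation, arXiv:2505.22210.
\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, Ann. Inst. H. Poincar\'e B 13 (1977), 99--125.
\bibitem{Sus} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, Ann. Probab. 6 (1978), 19--41.
\bibitem{Z1} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895--938.
\bibitem{BM} D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019), 1722--1805.
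\bibitem{Be} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.
\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981), 452--456.
\bibitem{Z2} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998), 697--731.
\end{thebibliography}
\end{document}
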